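\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
 {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\css}{\mathcal{P}(\omega)}
\newcommand{\Zw}{{}^{\omega}\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{Countable dense homogeneous powers of zero-dimensional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez-Guti\'errez and Hru\v s\'ak showed that non-meager $P$-filters and their countable powers are countable dense homogeneous. We extend this to topological groups, and characterize the infinite products of zero-dimensional separable metrizable groups in which countably many disjoint countable dense sets can be moved simultaneously. We then prove in ZFC that every zero-dimensional separable metrizable space embeds as a closed set in a group $G\subset\Zw$ such that ${}^\kappa G$ is countable dense homogeneous whenever $1\leq\kappa<\pp$.
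\end{abstract}

\maketitle

\section{Introduction}

{\it Spaces are Tychonoff, and groups are topological groups.}

One calls a separable space \emph{countable dense homogeneous} (\emph{CDH}) when its autohomeomorphisms act transitively on its countable dense subsets. The following problem goes back to Fitzpatrick and Zhou \cite{FZ}.

\begin{ques}\label{qFZ}
Which zero-dimensional separable metrizable spaces $X$ have a CDH power ${}^\omega X$?
\end{ques}

Among Borel spaces, these are exactly the Polish ones \cite{HZ}. The first non-Polish examples were ultrafilters, obtained by Medini and Milovich \cite{MM} from $MA(countable)$. Filters here are proper filters on $\omega$ containing the cofinite sets, with the topology inherited from the Cantor set $\css$. Hern\'andez-Guti\'errez and Hru\v s\'ak then proved the result that we shall extend.

\begin{thm}\cite[Theorem 1.6]{HH}\label{HHthm}
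Every non-meager $P$-filter is CDH, and so is its countable power.
\end{thm}

Whether ZFC proves that non-meager $P$-filters exist is an old open problem; see \cite[4.4.C]{BJ}. Two later results are closely related to ours. A space is \emph{completely Baire} if all its closed subspaces are Baire, and \emph{countably controlled} if each of its countable subsets lies in a Polish subspace.

\begin{thm}\cite[Theorem 10]{KMZ}\label{KMZthm}
For a filter, being CDH, being completely Baire and being a non-meager $P$-filter are equivalent.
\end{thm}

\begin{thm}\cite{Me1}\label{Methm}
If $X\subset{}^\omega2$ is countably controlled, then ${}^\omega X$ is CDH. Non-Polish spaces of this kind exist in ZFC.
\end{thm}

Theorem \ref{Methm} yields no non-Polish group, since a separable metrizable group with a dense Polish subspace is Polish. Agostini, Medini and Zdomskyy \cite{AMZ} found a non-Polish CDH group in ZFC. It is meager in itself, so its countable power is not CDH by \cite[Theorem 3.1]{HZ}.

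Larger products are governed by the pseudo-intersection number $\pp$. Stepr\=ans and Zhou \cite{SZ} proved that ${}^\kappa2$ is CDH for $\kappa<\pp$, and Medini and Stepr\=ans \cite{MS} extended this to many products of Polish spaces. Medini \cite{Me2} proved that a CDH product of filters has fewer than $\pp$ factors, all of them non-meager $P$-filters, and conjectured the converse.

Complementation identifies a filter with its dual ideal, which is a subgroup of $(\css,\bigtriangleup)$. Our aim is to find the property of groups that lies behind Theorem \ref{HHthm}, and to show that groups with this property are abundant in ZFC.

Say that $K\subset X$ \emph{reflects} a family $\D$ of subsets of $X$ if $K$ is non-empty, compact and metrizable, and $D\cap K$ is dense in $K$ for every $D\in\D$. A separable space $X$ has the \emph{compact reflection property} (\emph{CRP}) if, for every countable family $\D$ of countable dense subsets of $X$, every non-empty open set contains a set that reflects $\D$.

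A separable space is \emph{simultaneously CDH} (\emph{SCDH}) if, whenever $1\leq N\leq\omega$ and each of $(D_n)_{n<N}$ and $(E_n)_{n<N}$ is a sequence of pairwise disjoint countable dense sets, there is an autohomeomorphism $h$ with $h[D_n]=E_n$ for all $n<N$. The case $N=1$ is countable dense homogeneity. Finally, a group is \emph{non-archimedean} if its open subgroups form a base at the identity. All subgroups of $\css$ and of $\Zw$ are non-archimedean.

\begin{thm}\label{main}\leavevmode
\begin{itemize}
\item[(a)] A non-discrete non-archimedean separable metrizable group has the CRP if and only if it is SCDH and contains a Cantor set.
\item[(b)] Let $\kappa$ be an infinite cardinal and let $G_\alpha$, $\alpha<\kappa$, be non-trivial zero-dimensional separable metrizable groups. Then $\prod_{\alpha<\kappa}G_\alpha$ is SCDH if and only if $\kappa<\pp$ and every $G_\alpha$ has the CRP.
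\item[(c)] A filter has the CRP if and only if it is a non-meager $P$-filter.
\end{itemize}
\end{thm}

Thus, for groups, the simultaneous version of Question \ref{qFZ} has a complete answer: ${}^\omega G$ is SCDH exactly when $G$ has the CRP. For filters we obtain Theorem \ref{HHthm} with a stronger conclusion, and also Medini's conjecture (for finite products use Lemma \ref{product} below). Our second theorem supplies examples without any set-theoretic hypothesis.

\begin{thm}\label{zfc}
Every zero-dimensional separable metrizable space is homeomorphic to a closed subset of a dense, non-meager, proper subgroup $G$ of $\Zw$ such that ${}^\kappa G$ is SCDH whenever $1\leq\kappa<\pp$. In particular, both $G$ and ${}^\omega G$ are CDH.
\end{thm}

Like non-meager filters, these groups lack the Baire property, by Pettis' theorem. They realize $2^{\cc}$ topological types, because the Cantor set has $2^{\cc}$ types of subspaces and each group has only $\cc$ closed subsets.

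The spaces in Theorems \ref{HHthm} and \ref{Methm} are all completely Baire. Applying Theorem \ref{zfc} to $\mathbb{Q}$ shows that ${}^\omega X$ can be CDH when $X$ is not completely Baire. More generally, no non-trivial property inherited by closed subspaces can be a necessary condition in Question \ref{qFZ}, even for groups.

The necessity of the conditions in Theorem \ref{main}(b) does not involve the group structure.

\begin{propo}\label{necessary}
Let $\kappa$ be infinite and let $X_\alpha$, $\alpha<\kappa$, be separable metrizable spaces with at least two points. If $X=\prod_{\alpha<\kappa}X_\alpha$ is SCDH, then $\kappa<\pp$ and every $X_\alpha$ has the CRP.
\end{propo}
\begin{proof}
By \cite[Theorem 8.1]{MS}, a product of $\pp$ or more such spaces is never CDH. So $\kappa<\pp$.

Fix $\alpha<\kappa$, a non-empty open $U\subset X_\alpha$ and countable dense sets $D_n\subset X_\alpha$, $n<\omega$. Choose distinct $\beta_i\in\kappa\setminus\{\alpha\}$ and two-point sets $T_i\subset X_{\beta_i}$ for $i<\omega$. Choose $q_n\in\prod_iT_i$, $n<\omega$, so that any two differ infinitely often. Let $Z$ be a countable dense subset of $X$. For $z\in Z$ and $m<\omega$, let $C(z,m)$ be the Cantor set of all $x\in X$ that satisfy $x(\beta_i)\in T_i$ for $i\geq m$ and agree with $z$ on all other coordinates. Every non-empty open subset of $X$ contains some $C(z,m)$.

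Let $E_n$ be the set of $x\in\bigcup_{z,m}C(z,m)$ such that $x(\beta_i)=q_n(i)$ for all but finitely many $i$. The sets $E_n$ are countable and pairwise disjoint. Each $C(z,m)$ reflects them, so they are dense. Let $D_n'$ consist of the points obtained from members of $E_n$ by replacing the $\alpha$-th coordinate with a member of $D_n$. These sets are also countable, dense and pairwise disjoint.

Take an autohomeomorphism $h$ with $h[E_n]=D_n'$ for all $n$, and let $\theta(x)=h(x)(\alpha)$. Some $C=C(z,m)$ is contained in $\theta^{-1}[U]$. As $\theta[E_n\cap C]\subset D_n$, the set $\theta[C]\subset U$ reflects $\{D_n:n<\omega\}$.
\end{proof}

This proof uses the simultaneous form of homogeneity, and we have not been able to do without it. This is the first of three points that we leave open.

\begin{ques}
Let $G$ be a zero-dimensional separable metrizable group. If ${}^\omega G$ is CDH, does $G$ have the CRP?
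\end{ques}

\begin{ques}
Can ``non-archimedean'' be weakened to ``zero-dimensional'' in Theorem \ref{main}(a)? (For $G\times G$, see Lemma \ref{shears}.)
\end{ques}

\begin{ques}
Does ZFC prove that $\css$ has a proper dense subgroup with the CRP?
\end{ques}

\section{Proof of Theorem \ref{main}}

We write $A\subset^*B$ when $A\setminus B$ is finite. As usual, $\bb$ is the least size of a subset of ${}^\omega\omega$ that is unbounded under eventual domination $\leq^*$. It is regular, and $\omega_1\leq\pp\leq\bb$; see \cite{Bl}. We start with some elementary facts.

\begin{lemma}\label{basic}
Let $\D$ be a countable family of countable dense subsets of a non-empty space $X$.
\begin{itemize}
\item[(i)] If $K$ reflects $\D$ and meets an open set $U$, then some subset of $U$ reflects $\D$.
\item[(ii)] If $X$ is metrizable and has the CRP, then every countable subset of $X$ is covered by an increasing sequence of sets that reflect $\D$.
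\item[(iii)] If $X$ has the CRP and no isolated points, then $X$ contains a Cantor set.
\item[(iv)] A separable group has the CRP provided that each countable family of countable dense subsets is reflected by some set.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Take the closure of $K\cap V$, where $V$ is open, meets $K$ and satisfies $\overline V\subset U$.

(ii) If $K_j$ reflects $\D$ and lies within $2^{-j}$ of $x$ for each $j$, then $\{x\}\cup\bigcup_jK_j$ reflects $\D$. Also, the union of two sets that reflect $\D$ reflects $\D$.

(iii) Let $D$ be countable and dense, and let $K$ reflect $\{D\setminus\{d\}:d\in D\}$. An isolated point of $K$ would belong to every $D\setminus\{d\}$. So $K$ has no isolated points, and it contains a Cantor set.

(iv) Given $\D$ and a non-empty open $U$, let $A$ be countable and dense and let $K$ reflect $\{aD:a\in A,\ D\in\D\}$. Pick $a\in A\cap KU^{-1}$. Then $a^{-1}K$ reflects $\D$ and meets $U$, so (i) applies.
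\end{proof}

The next lemma is a variant of \cite[Lemma 2.3]{HH}, which suggested the definition of the CRP. As in \cite[Lemma 7]{KMZ}, the proof uses Talagrand's criterion \cite[Theorem 4.1.2]{BJ}: an ideal is non-meager if and only if, for each partition of $\omega$ into finite sets, one of its members includes infinitely many pieces.

\begin{lemma}\label{ideal}
The dual ideal $\I$ of a non-meager $P$-filter has the CRP.
\end{lemma}
\begin{proof}
Let $D_i$, $i<\omega$, be countable dense subsets of $\I$. Fix $x_0\in\I$ with $d\subset^*x_0$ for all $d\in\bigcup_iD_i$. Recursively choose $0=n_0<n_1<\cdots$ so that for all $i\leq k$ and $s\subset n_k$ there is $d\in D_i$ with $d\cap n_k=s$ and $d\setminus n_{k+1}\subset x_0$. There is $x\in\I$ that includes $x_0$ and infinitely many of the intervals $[n_k,n_{k+1})$.

Let $y\subset x$ and $i<\omega$. If $k\geq i$ and $[n_k,n_{k+1})\subset x$, then the set $d\in D_i$ corresponding to $s=y\cap n_k$ is a subset of $x$. Hence $\mathcal{P}(x)$ reflects $\{D_i:i<\omega\}$. Now use Lemma \ref{basic}(iv).
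\end{proof}

In \cite[Lemma 20]{MM} and in \cite{HH}, a homeomorphism is made to preserve an ideal by keeping $y\bigtriangleup h(y)$ inside one set $\mathcal{P}(x)$. We follow this idea, keeping $h(y)y^{-1}$ inside one compact set, which need not be a subgroup.

Suppose that $(D_n)_{n<N}$ and $(E_n)_{n<N}$ are as in the definition of SCDH. We write $D=\bigcup_nD_n$ and $E=\bigcup_nE_n$. A \emph{matching} is a finite injective function contained in $\bigcup_n(D_n\times E_n)$. If an increasing sequence of matchings has a union with domain $D$ and range $E$, then this union maps each $D_n$ onto $E_n$.

\begin{lemma}\label{nonarch}
Every non-archimedean group $G$ with the CRP is SCDH.
\end{lemma}
\begin{proof}
Let $K$ reflect all the sets $E_nd^{-1}$ and $eD_n^{-1}$, where $n<N$, $d\in D$ and $e\in E$. Fix a compatible metric $\rho$ on $K$. We construct an increasing sequence of matchings $\sigma_m$ and locally constant maps $f_m:G\to K$ such that $h_m(x)=f_m(x)x$ is an autohomeomorphism of $G$ extending $\sigma_m$. Begin with $\sigma_0=\emptyset$ and a constant $f_0$. At each step we add a prescribed point to the domain or to the range, so that $D$ and $E$ are exhausted. If the point is already there, nothing is changed.

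To add $d\in D_n$ to the domain, put $z=d$. To add $e\in E_n$ to the range, put $z=h_m^{-1}(e)$. In both cases $z\notin\dom\sigma_m$. Choose an open subgroup $H$ such that the clopen set $V=Hz$ misses $\dom\sigma_m$ and $f_m$ has a constant value $k_0$ on $V$. The set
$$O=\{k\in K\cap k_0H:\rho(k,k_0)<2^{-m}\}$$
is non-empty and open in $K$. In the first case pick $k\in O\cap E_nd^{-1}$ and put $e=kd\in E_n$. In the second, pick $k\in O\cap eD_n^{-1}$ and put $d=k^{-1}e\in D_n$; then $d=k^{-1}k_0z\in V$.

Let $f_{m+1}$ equal $k$ on $V$ and $f_m$ elsewhere. Since $kV=k_0V$, the map $h_{m+1}$ is an autohomeomorphism. It extends $\sigma_{m+1}=\sigma_m\cup\{(d,e)\}$.

Put $g_m=f_m\circ h_m^{-1}$, so that $h_m^{-1}(y)=g_m(y)^{-1}y$. The step above changes $g_m$ only on $k_0V$, from $k_0$ to $k$. Therefore $f_m$ and $g_m$ converge uniformly to continuous maps $f,g:G\to K$. Let $h(x)=f(x)x$ and $h'(y)=g(y)^{-1}y$. By uniform convergence, the identities $g_m\circ h_m=f_m$ and $f_m\circ h_m^{-1}=g_m$ give $g\circ h=f$ and $f\circ h'=g$. So $h'$ is the inverse of $h$, and $h$ is an autohomeomorphism extending every $\sigma_m$.
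\end{proof}

We turn to products, for which we need the following standard property of $\pp$.

\begin{lemma}\label{solovay}
Let $\mathcal{A}$ and $\mathcal{B}$ be families of fewer than $\pp$ subsets of a countable set $S$. Suppose that $B\cap A$ is infinite whenever $B\in\mathcal{B}$ and $A$ is a finite intersection of members of $\mathcal{A}\cup\{S\}$. Then there is $R\subset S$ such that $R\subset^*A$ for all $A\in\mathcal{A}$ and $R\cap B$ is infinite for all $B\in\mathcal{B}$.
\end{lemma}
\begin{proof}
Consider pairs $(s,A)$, where $s\subset S$ is finite and $A$ is a finite intersection as above. Let $(s',A')\leq(s,A)$ if $s\subset s'\subset s\cup A$ and $A'\subset A$. This order is $\sigma$-centered. By Bell's theorem \cite{Be}, some filter on it meets the dense sets $\{(s,A):A\subset A_0\}$ and $\{(s,A):|s\cap B|\geq n\}$ for all $A_0\in\mathcal{A}$, $B\in\mathcal{B}$ and $n<\omega$. Let $R$ be the union of its first coordinates.
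\end{proof}

Call a sequence $(x_i)_{i\in S}$, where $S\subset\omega$, \emph{dense} in a space if each non-empty open set contains $x_i$ for infinitely many $i\in S$.

\begin{lemma}\label{slice}
Let $X$ and $Z$ be non-empty spaces of weight less than $\pp$, and let $(x_i,z_i)_{i\in S}$ be a dense sequence in $X\times Z$.
\begin{itemize}
\item[(i)] For each $z\in Z$ there is $R\subset S$ such that $(x_i)_{i\in R}$ is dense in $X$ and $(z_i)_{i\in R}$ converges to $z$.
\item[(ii)] There is a countable family $\E$ of countable dense subsets of $X$ such that, whenever $K$ reflects $\E$, the terms $(x_i,z_i)$ with $x_i\in K$ form a dense sequence in $K\times Z$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply Lemma \ref{solovay}. Let $\mathcal{A}$ consist of the sets $\{i:z_i\in W\}$ for basic neighborhoods $W$ of $z$, and $\mathcal{B}$ of the sets $\{i:x_i\in V\}$ for non-empty basic open $V\subset X$.

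For (ii), let $R_l$ be given by (i) for $z=z_l$. Let $\E$ consist of the sets $\{x_i:i\in R_l,\ i\geq j\}$ for $l\in S$ and $j<\omega$. Suppose that $K$ reflects $\E$, and let $V\subset K$ and $W\subset Z$ be non-empty and relatively open. Pick $l$ with $z_l\in W$. There are arbitrarily large $i\in R_l$ with $x_i\in V$, and all but finitely many of them satisfy $z_i\in W$.
\end{proof}

For the rest of the paper, fix numbers $m^-<m$ and $c(m)\leq m$ for $1\leq m<\omega$, so that every pair in $\omega\times\omega$ equals $(m^-,c(m))$ for infinitely many $m$. We regard $\omega$ as a tree with root $0$ in which $m^-$ is the parent of $m$.

Trees of this kind are used in \cite{KMZ} and \cite{Me2} to find compact subsets of filters and of their products. In the next proof, the device of shrinking the sets of possible successors along a tower is borrowed from the study of tree forcings \cite{GRSS}.

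\begin{lemma}\label{product}
If $\kappa<\pp$ and $X_\alpha$, $\alpha<\kappa$, are non-empty separable metrizable spaces with the CRP, then $X=\prod_{\alpha<\kappa}X_\alpha$ has the CRP.
\end{lemma}
\begin{proof}
The space $X$ is separable because $\kappa\leq\cc$. Let $D_n$, $n<\omega$, be countable dense subsets of $X$, let $A=\bigcup_nD_n$, and let $U\subset X$ be non-empty and open. Choose a partition $\{P_n:n<\omega\}$ of $\omega$ and points $e_i$ so that $(e_i)_{i\in P_n}$ lists $D_n$ with every point repeated infinitely often.

For $\alpha\leq\kappa$ let $Y_\alpha=\prod_{\alpha\leq\beta<\kappa}X_\beta$. Call $S\subset\omega$ \emph{$\alpha$-large} if the projection of $(e_i)_{i\in S}$ to $Y_\alpha$ is a dense sequence. Since $Y_\kappa$ is a point, $\kappa$-large means infinite.

For $d\in A$ and $n<\omega$, we construct $\alpha$-large sets $S_\alpha(d,n)\subset P_n$, $\alpha\leq\kappa$, which are $\subset^*$-decreasing in $\alpha$. We also construct compact sets $K_\alpha(d)\subset X_\alpha$, $\alpha<\kappa$, with $d(\alpha)\in K_\alpha(d)$. We require the following.
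\begin{itemize}
\item[(1)] If $d'\in A$ and $d'(\alpha)\in K_\alpha(d)$, then $K_\alpha(d')\subset K_\alpha(d)$.
\item[(2)] The sequence $(e_i(\alpha))_{i\in S_{\alpha+1}(d,n)}$ lies in $K_\alpha(d)$ and converges to $d(\alpha)$.
\end{itemize}

Let $S_0(d,n)=P_n$. If $\alpha$ is a limit, then every finite intersection of the sets $S_\beta(d,n)$, $\beta<\alpha$, is $\alpha$-large. As $Y_\alpha$ has weight less than $\pp$, Lemma \ref{solovay} provides $S_\alpha(d,n)$.

To pass from $\alpha$ to $\alpha+1$, apply Lemma \ref{slice}(ii) in $Y_\alpha=X_\alpha\times Y_{\alpha+1}$ to each of the countably many sequences indexed by the sets $S_\alpha(d,n)$. Let $\E$ be the union of the resulting families. By Lemma \ref{basic}(ii), there are sets $C_0\subset C_1\subset\cdots$ that reflect $\E$ and cover $\{d(\alpha):d\in A\}$. Let $K_\alpha(d)$ be the first $C_j$ that contains $d(\alpha)$. Then (1) holds. The set $\{i\in S_\alpha(d,n):e_i(\alpha)\in K_\alpha(d)\}$ indexes a dense sequence in $K_\alpha(d)\times Y_{\alpha+1}$. By Lemma \ref{slice}(i), with the factors interchanged, it has an $(\alpha+1)$-large subset $S_{\alpha+1}(d,n)$ satisfying (2). This completes the recursion.

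Fix compatible metrics $\rho_\alpha$ on the spaces $X_\alpha$. By (2), for $d\in A$ and $m\geq1$ there is $\varphi_\alpha(d,m)<\omega$ such that every $i\in S_\kappa(d,c(m))$ with $i\geq\varphi_\alpha(d,m)$ satisfies
$$e_i(\alpha)\in K_\alpha(d)\quad\text{and}\quad\rho_\alpha(e_i(\alpha),d(\alpha))<2^{-m}.$$
Since $\kappa<\bb$, a single function $\varphi$ dominates each $\varphi_\alpha$ at all but finitely many arguments. Pick $x_0\in A\cap U$. For $m\geq1$, let $x_m=e_i$ for some $i\in S_\kappa(x_{m^-},c(m))$ with $i\geq\varphi(x_{m^-},m)$. Then $x_m\in D_{c(m)}$, and for each $\alpha$ there is $m_\alpha$ such that
\begin{equation}\tag{3}
x_m(\alpha)\in K_\alpha(x_{m^-})\quad\text{and}\quad\rho_\alpha(x_m(\alpha),x_{m^-}(\alpha))<2^{-m}\quad\text{for }m>m_\alpha.
\end{equation}
By (1), (3) and induction on $m$, every $K_\alpha(x_m)$ is contained in the compact set $L_\alpha=\bigcup_{l\leq m_\alpha}K_\alpha(x_l)$. In particular, $x_m(\alpha)\in L_\alpha$ for all $m$.

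Give the tree $\omega$ the path metric in which the edge between $m$ and $m^-$ has length $2^{-m}$. Every vertex is within $2^{-m}$ of $\{0,\ldots,m\}$, so the completion $T$ is compact. By (3), the map $m\mapsto x_m(\alpha)$ is Lipschitz, so it extends continuously to a map $T\to L_\alpha$. Together these maps give a continuous $\theta:T\to X$ with $\theta(m)=x_m$.

The set $\theta[T]$ is compact and metrizable, being a Hausdorff continuous image of $T$. Each set $\{m:c(m)=n\}$ is dense in $T$ and is mapped into $D_n$. Thus $\theta[T]$ reflects $\{D_n:n<\omega\}$. It meets $U$, so Lemma \ref{basic}(i) finishes the proof.
\end{proof}

A zero-dimensional group may have no proper open subgroups. In a product of two groups we can use shears instead, that is, homeomorphisms of the forms $(x,y)\mapsto(x,f(x)y)$ and $(x,y)\mapsto(g(y)x,y)$ with $f$ and $g$ continuous. Shears were used by Rosay and Rudin \cite{RR} to move countable dense subsets of $\mathbb{C}^n$, and in \cite{MS} to put countable sets in general position.

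\begin{lemma}\label{shears}
If $X$ and $Y$ are non-discrete zero-dimensional groups of weight less than $\pp$ with the CRP, then $X\times Y$ is SCDH.
\end{lemma}
\begin{proof}
We keep the notation introduced before Lemma \ref{nonarch}. First we arrange that distinct points of $D$ have distinct first coordinates. By Lemma \ref{basic}(iii) there is a Cantor set $C\subset X$. Fix a metric on $C$, and consider the complete metric space of uniform limits of locally constant maps $g:Y\to C$.

For distinct $(a,b),(a',b')\in D$, the condition $g(b)a\neq g(b')a'$ defines an open set. If $b=b'$, the condition always holds. If $b\neq b'$, any locally constant $g$ can be made to satisfy it by an arbitrarily small change on a clopen neighborhood of $b$ missing $b'$. By the Baire category theorem, some $g$ satisfies all these conditions. Replace the sets $D_n$ by their images under the shear $(x,y)\mapsto(g(y)x,y)$. Symmetrically, we may assume that distinct points of $E$ have distinct second coordinates.

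Let $\D$ consist of the dense sets $(E_n\setminus F)d^{-1}$ and $e(D_n\setminus F)^{-1}$, where $n<N$, $d\in D$, $e\in E$ and $F\subset D\cup E$ is finite. List each of them as a dense sequence. By Lemma \ref{slice}(ii) and the CRP of $X$, there is a non-empty compact metrizable $K\subset X$ such that every member of $\D$ has dense intersection with $K\times Y$. Applying the same argument to these intersections, with the factors interchanged, we get $L\subset Y$ such that $K\times L$ reflects $\D$. Write $\rho$ for compatible metrics on $K$ and on $L$.

We construct an increasing sequence of matchings $\sigma_m$ exhausting $D$ and $E$, and locally constant maps $f_m:X\to L$ and $g_m:Y\to K$, such that
\begin{equation}\tag{$*$}
\sigma_m(a,b)=(a',b')\quad\Longrightarrow\quad b'=f_m(a)b\ \text{ and }\ a'=g_m(b')a.
\end{equation}
Start with $\sigma_0=\emptyset$ and constant maps. Put $F=\dom\sigma_m\cup\ran\sigma_m$.

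\underline{Case 1}. We must add $d=(a,b)\in D_n\setminus\dom\sigma_m$ to the domain. The conditions
$$\rho(l,f_m(a))<2^{-m},\qquad\rho(k,g_m(lb))<2^{-m}$$
define a non-empty open set of pairs $(k,l)\in K\times L$. Choose such a pair in $(E_n\setminus F)d^{-1}$, and put $e=(a',b')=(ka,lb)\in E_n\setminus F$.

\underline{Case 2}. We must add $e=(a',b')\in E_n\setminus\ran\sigma_m$ to the range. The conditions
$$\rho(k,g_m(b'))<2^{-m},\qquad\rho(l,f_m(k^{-1}a'))<2^{-m}$$
again define a non-empty open subset of $K\times L$. Choose $(k,l)$ in its intersection with $e(D_n\setminus F)^{-1}$, and put $d=(a,b)=(k^{-1}a',l^{-1}b')\in D_n\setminus F$.

In both cases let $\sigma_{m+1}=\sigma_m\cup\{(d,e)\}$. There is a clopen neighborhood of $a$ on which $f_m$ is constant and which contains no first coordinate of a point of $\dom\sigma_m$. Obtain $f_{m+1}$ by changing the value there to $l$. In the same way, obtain $g_{m+1}$ by changing $g_m$ to $k$ near $b'$, away from the second coordinates of the points of $\ran\sigma_m$. This preserves $(*)$ and moves each map by less than $2^{-m}$.

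The uniform limits $f$ and $g$ are continuous. By $(*)$, the shear $(x,y)\mapsto(x,f(x)y)$ followed by the shear $(x,y)\mapsto(g(y)x,y)$ extends every $\sigma_m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
(a) If the group $G$ has the CRP, apply Lemmas \ref{nonarch} and \ref{basic}(iii). Conversely, suppose that $G$ is SCDH and contains a Cantor set $C$. Let $D_n$, $n<\omega$, be countable dense sets. Both $G$ and $C$ are second countable and have no isolated points. So, choosing distinct points one at a time, we can find pairwise disjoint dense sets $D_n'\subset D_n$, and also pairwise disjoint countable dense sets $E_n$ that are reflected by $C$. If $h$ is an autohomeomorphism with $h[E_n]=D_n'$ for all $n$, then $h[C]$ reflects $\{D_n:n<\omega\}$. By Lemma \ref{basic}(iv), $G$ has the CRP.

(b) Necessity is Proposition \ref{necessary}. For sufficiency, split $\kappa$ into two infinite sets. The two subproducts are non-discrete zero-dimensional groups of weight less than $\pp$, and they have the CRP by Lemma \ref{product}. Their product is SCDH by Lemma \ref{shears}.

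(c) A filter is homeomorphic to its dual ideal, so one direction is Lemma \ref{ideal}. If a filter has the CRP, then it is CDH by Lemma \ref{nonarch} applied to the dual ideal. It is then a non-meager $P$-filter by Theorem \ref{KMZthm}.
\end{proof}

\section{Proof of Theorem \ref{zfc}}

As in \cite[Theorem 3.3]{AMZ}, the group is generated in $\bb$ steps, and growth rates separate the new generators from the old ones. There a single generator is added at each step. Here each step has to add reflecting sets for as many as $\cc$ families at once.

For $g\in{}^\omega\omega$, let
$$B_g=\{x\in\Zw:|x(i)|\leq g(i)\text{ for all but finitely many }i\}.$$
The \emph{size} of a pair $(n,s)\in\omega\times{}^{<\omega}\mathbb{Z}$ is the maximum of $n$, the length of $s$, and the absolute values of the entries of $s$. There are finitely many pairs of each size.

A \emph{code} is a function $t:\omega\times{}^{<\omega}\mathbb{Z}\to\Zw$ such that $t(n,s)$ always extends $s$. It determines the countable dense sets $D^t_n=\{t(n,s):s\in{}^{<\omega}\mathbb{Z}\}$. For $f,g\in{}^\omega\omega$, we say that $t$ is \emph{$(f,g)$-tame} if there are infinitely many $v<\omega$ such that
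\begin{equation}\tag{$\dagger$}
|t(n,s)(i)|\leq g(i)+f(v)\quad\text{for all $i$ and all $(n,s)$ of size at most $v$.}
\end{equation}

\begin{lemma}\label{independent}
Let $f,g\in{}^\omega\omega$ be strictly increasing. One can assign to each $(f,g)$-tame code $t$ a set $K_t\subset\Zw$ reflecting $\{D_n^t:n<\omega\}$ so that:
\begin{itemize}
\item[(i)] all the sets $K_t$ lie in one compact subset of $\Zw$;
\item[(ii)] if $r\geq1$, the points $y_1,\ldots,y_r$ of $P=\bigcup_t(K_t\setminus\ran t)$ are distinct, and $\lambda_1,\ldots,\lambda_r$ are non-zero integers, then $\lambda_1y_1+\cdots+\lambda_ry_r\notin B_g$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $I_k=[2^k,2^{k+1})$ for $k<\omega$. Put $M_{-1}=0$ and
$$b_k=g(2^{k+1})+f(M_{k-1}),\qquad M_k=(k+1)b_k+2^{k+2}.$$
Then $M_{k-1}\leq b_k<M_k$. There are $\cc$ codes, so we may label them with distinct elements of ${}^\omega2$. Identifying $I_k$ with ${}^k2$, let $i_k(t)\in I_k$ correspond to the first $k$ digits of the label of $t$. If $t\neq t'$, then $i_k(t)\neq i_k(t')$ for all large $k$.

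Fix a tame code $t$. Let $k_0<k_1<\cdots$ list those $k<\omega$ for which $(\dagger)$ holds for some $v\in[M_k,M_{k+1})$. Thus
\begin{equation}\tag{$\ddagger$}
|t(n,s)(i)|\leq g(i)+f(M_{k_m+1})\quad\text{if $(n,s)$ has size at most $M_{k_m}$.}
\end{equation}
Write $u_m=i_{k_m}(t)$, and set $c(0)=0$. We recursively define sequences $s_m$ of length $2^{k_m+2}$ and points $x_m=t(c(m),s_m)$. The sequence $s_0$ is identically zero. For $m\geq1$, let
$$s_m(i)=\begin{cases}
x_{m^-}(i)&\text{if }i<2^{k_m},\\
M_{k_m}&\text{if }i=u_m,\\
0&\text{if }i\in(I_{k_m}\cup I_{k_m+1})\setminus\{u_m\}.
\end{cases}$$
Let $A_0=\emptyset$ and $A_m=A_{m^-}\cup\{m\}$. We claim that the following holds with $x=x_m$ and $A=A_m$:
\begin{equation}\tag{$\star$}
\begin{gathered}
x(0)=0,\qquad x(u_l)=M_{k_l}\ \text{ for }l\in A,\\
|x(i)|\leq b_j\ \text{ for }j<\omega\text{ and }i\in I_j\setminus\{u_l:l\in A\}.
\end{gathered}
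\end{equation}
We argue by induction on $m$. For coordinates below $2^{k_m+2}$, the claim follows from the definition of $s_m$ and the inductive hypothesis. In particular, the entries of $s_m$ have absolute value at most $M_{k_m}$. Also $c(m)\leq k_m<2^{k_m+2}\leq M_{k_m}$, so $(c(m),s_m)$ has size at most $M_{k_m}$. If $i\in I_j$ and $j\geq k_m+2$, then $(\ddagger)$ gives $|x_m(i)|\leq g(2^{j+1})+f(M_{j-1})=b_j$. This proves the claim.

Let $K_t$ be the closure of $\{x_m:m<\omega\}$. It is contained in the compact set
$$\{x\in\Zw:x(0)=0\text{ and }|x(i)|\leq M_j\text{ whenever }i\in I_j\},$$
which gives (i). For all $l$ and $n$, the points $x_m$ with $(m^-,c(m))=(l,n)$ belong to $D^t_n$ and converge to $x_l$. So $K_t$ reflects $\{D^t_n:n<\omega\}$.

Now let $y\in K_t\setminus\ran t$. Choose indices $m_q$, $q<\omega$, such that $x_{m_q}\to y$ and the sets $A_{m_q}$ converge in $\css$ to some set $A$. Then $(\star)$ holds for $y$ and $A$. Moreover, $A\cup\{0\}$ is a chain in the tree $\omega$ and is closed under taking parents.

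For $a\geq1$, let $l_a$ be the largest element of $A\cup\{0\}$ less than $a$. When $q$ is large, $A_{m_q}\cap a=A\cap a$. The path from $m_q$ down to $l_a$ then uses only edges from $m$ to $m^-$ with $m\geq a$, so $x_{m_q}$ agrees with $x_{l_a}$ below $2^{k_a}$. It follows that $y=\lim_ax_{l_a}$. Hence $t$ and $A$ determine $y$. Since $y\notin\ran t$, the set $A$ is infinite, so $A\cup\{0\}$ is an infinite branch.

For each $y\in P$ fix such $t$ and $A$, and let $J(y)$ be the infinite set $\{u_l:l\in A\}$. If $y\neq y'$, then $J(y)\cap J(y')$ is finite. For different codes this follows from the choice of the numbers $i_k(t)$. For equal codes it holds because distinct branches have finite intersection.

Finally, let $z=\lambda_1y_1+\cdots+\lambda_ry_r$ be as in (ii), and put $\Lambda=|\lambda_2|+\cdots+|\lambda_r|$. Infinitely many $i\in J(y_1)$ lie outside $J(y_2)\cup\cdots\cup J(y_r)$ and belong to some $I_j$ with $j\geq\Lambda$. For such $i$, $(\star)$ gives
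$$|z(i)|\geq M_j-\Lambda b_j>b_j\geq g(i).$$
Thus $z\notin B_g$.
\end{proof}

Let $B$ denote the subgroup of $\Zw$ formed by the bounded sequences.

\begin{lemma}\label{extension}
For every subgroup $H$ of $B$ that is dense in $\Zw$, there is a subgroup $G$ of $\Zw$ with the CRP such that $G\cap B=H$.
\end{lemma}
\begin{proof}
Call a subset of $\Zw$ \emph{small} if it is contained in some $B_g$. The group $B$ and all compact sets are small, and so is any union of fewer than $\bb$ small sets. The group generated by $B_g$ is contained in $B_{g'}$, where $g'(i)=(i+1)g(i)$. So small sets generate small groups.

Fix an unbounded family $\{f_\xi:\xi<\bb\}$ of strictly increasing functions. We define an increasing chain of small subgroups $G_\xi$, $\xi<\bb$, with $G_\xi\cap B=H$. Let $G_0=H$, and take unions at limit stages. Given $G_\xi$, choose a strictly increasing $g_\xi$ such that $B+G_\xi\subset B_{g_\xi}$ and $g_\eta\leq^*g_\xi$ for all $\eta<\xi$. Apply Lemma \ref{independent} to $(f_\xi,g_\xi)$. Let $G_{\xi+1}$ be generated by $G_\xi$ together with all the sets $K_t$ for which $t$ is $(f_\xi,g_\xi)$-tame and $\ran t\subset G_\xi$.

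By Lemma \ref{independent}(i), $G_{\xi+1}$ is small. Each of its elements has the form $x+z$, where $x\in G_\xi$ and $z$ is either $0$ or a combination as in Lemma \ref{independent}(ii). If $x+z\in B$, then $z\in B+G_\xi\subset B_{g_\xi}$, so $z=0$. Hence $G_{\xi+1}\cap B=H$.

Let $G=\bigcup_{\xi<\bb}G_\xi$, so that $G\cap B=H$. Let $D_n$, $n<\omega$, be countable dense subsets of $G$. They are dense in $\Zw$, so there is a code $t$ with $D^t_n\subset D_n$ for all $n$. As $\bb$ has uncountable cofinality, $\ran t\subset G_\eta\subset B_{g_\eta}$ for some $\eta<\bb$. There are finitely many pairs of size at most $v$, so we can choose $\varphi(v)<\omega$ with
$$|t(n,s)(i)|\leq g_\eta(i)+\varphi(v)\quad\text{for all $i$ and all $(n,s)$ of size at most $v$.}$$
The family $\{f_\xi:\eta\leq\xi<\bb\}$ is still unbounded. So there is $\xi\geq\eta$ with $f_\xi(v)>\varphi(v)+v$ for infinitely many $v$. Since $g_\eta-g_\xi$ is bounded above by a constant, $t$ is $(f_\xi,g_\xi)$-tame. The set $K_t$ added at stage $\xi$ is therefore contained in $G$, and it reflects $\{D_n:n<\omega\}$. By Lemma \ref{basic}(iv), $G$ has the CRP.
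\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{zfc}}]
Identify $\omega$ with ${}^{<\omega}2$. The characteristic functions of the infinite branches of ${}^{<\omega}2$ then form a Cantor set $C\subset B$, and their supports are pairwise almost disjoint. We may assume that the given space $X$ is a proper subset of $C$.

Let $H\subset B$ be the dense subgroup of $\Zw$ generated by $X$ and the finitely supported sequences. Up to a finite set, the support of any element of $H$ is covered by the supports of finitely many elements of $X$. Hence $H\cap C=X$. Let $G$ be given by Lemma \ref{extension}. Then $G\cap C=X$, so $X$ is closed in $G$, and $G$ is a proper dense subgroup of $\Zw$.

To see that $G$ is non-meager, let $O_n$, $n<\omega$, be dense open subsets of $\Zw$. Choose countable dense sets $D_n\subset O_n\cap G$ and a set $K\subset G$ that reflects them. Each $O_n\cap K$ is dense and open in the compact space $K$, so $K$ meets $\bigcap_nO_n$.

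If $\omega\leq\kappa<\pp$, then ${}^\kappa G$ is SCDH by Theorem \ref{main}(b). If $1\leq\kappa<\omega$, then ${}^\kappa G$ is non-archimedean and has the CRP by Lemma \ref{product}, so it is SCDH by Lemma \ref{nonarch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMZ} C. Agostini, A. Medini and L. Zdomskyy, \emph{Countable dense homogeneity and topological groups}, arXiv:2501.09455.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Be} M. G. Bell, \emph{On the combinatorial principle $P(\cc)$}, Fund. Math. 114 (1981), 149--157.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{FZ} B. Fitzpatrick Jr. and H.-X. Zhou, \emph{Some open problems in densely homogeneous spaces}, in: Open Problems in Topology, North-Holland, 1990, 251--259.

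\bibitem{GRSS} M. Goldstern, M. Repick\'y, S. Shelah and O. Spinas, \emph{On tree ideals}, Proc. Amer. Math. Soc. 123 (1995), 1573--1581.

\bibitem{HH} R. Hern\'andez-Guti\'errez and M. Hru\v s\'ak, \emph{Non-meager $P$-filters are countable dense homogeneous}, Colloq. Math. 130 (2013), 281--289.

\bibitem{HZ} M. Hru\v s\'ak and B. Zamora Avil\'es, \emph{Countable dense homogeneity of definable spaces}, Proc. Amer. Math. Soc. 133 (2005), 3429--3435.

\bibitem{KMZ} K. Kunen, A. Medini and L. Zdomskyy, \emph{Seven characterizations of non-meager $P$-filters}, Fund. Math. 231 (2015), 189--208.

\bibitem{Me1} A. Medini, \emph{Countable dense homogeneity in powers of zero-dimensional definable spaces}, Canad. Math. Bull. 58 (2015), 334--349.

\bibitem{Me2} A. Medini, \emph{Non-meager $P$-filters, Miller-measurability, and a question of Hru\v s\'ak}, arXiv:2601.17780.

\bibitem{MM} A. Medini and D. Milovich, \emph{The topology of ultrafilters as subspaces of $2^\omega$}, Topology Appl. 159 (2012), 1318--1333.

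\bibitem{MS} A. Medini and J. Stepr\=ans, \emph{Countable dense homogeneity in large products of Polish spaces}, arXiv:2510.25322.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\mathbb{C}^n$ to $\mathbb{C}^n$}, Trans. Amer. Math. Soc. 310 (1988), 47--86.

\bibitem{SZ} J. Stepr\=ans and H.-X. Zhou, \emph{Some results on CDH spaces I}, Topology Appl. 28 (1988), 147--154.

\end{thebibliography}

\end{document}
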